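\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\KOr}{\widetilde{KO}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}

\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{corr}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{pro*}{Proposition}

\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{ex}[de]{Example}

\title[The $2$-rank of Hitchin spheres]{Transfers in real $K$-theory and the $2$-rank of symmetry of Hitchin spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

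\begin{document}

\begin{abstract}
We find the order of growth of the largest rank of an elementary abelian $2$-group acting smoothly and effectively on a homotopy $n$-sphere with nonzero $\alpha$-invariant. It is linear: up to additive constants, it lies between $n/6$ and $n/2$. In dimensions $8k+1$ we also show that an orientable representation, large in an explicit sense, is the tangent representation of such an action if and only if it is spin. The actions are obtained by changing the smooth structure of a linear sphere along its free orbits. The key step is a section, in real $K$-theory modulo $2$, of the transfer of the double cover $S^4\to\RP^4$.
\end{abstract}

\maketitle

Since the work of Hsiang \cite{Hs67}, exotic spheres have been known to be much less symmetric than the standard ones. The effect is strong for \emph{Hitchin spheres}, the homotopy spheres whose invariant $\alpha\in\pi_nKO$ is nonzero. They exist in every dimension $n\geq 9$ congruent to $1$ or $2$ modulo $8$, as a consequence of \cite{Ad66}. They carry no metric of positive scalar curvature \cite{Hi74}, and Lawson and Yau \cite{LY74} deduced that a compact connected Lie group acting effectively on one of them is a torus.

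This argument says nothing about finite groups. Here the relevant prime is $2$. If $\Gamma\subset SO(n+1)$ has odd order, then the equivariant connected sum of $S^n$ with $|\Gamma|$ copies of a Hitchin sphere is again a Hitchin sphere. For a group of even order, the same construction kills $\alpha$.

In what follows, $G$ is an elementary abelian $2$-group of rank $r\geq1$, representations are real and orthogonal, actions are smooth, and $S^V$ is the one point compactification of the representation $V$. The integer $n\geq 9$ is always congruent to $1$ or $2$ modulo $8$, so that $\pi_nKO=\Z/2$. We write $h(n)$ for the largest $r$ such that $G$ acts effectively on some Hitchin $n$-sphere. For the standard $n$-sphere, the corresponding number is $n+1$. The problem studied here is whether the loss of symmetry is visible in the growth of this rank, that is, whether $h(n)=o(n)$.

Actions of elementary abelian $2$-groups on homotopy spheres were considered by Schultz in \cite{Sc72}. Among the classical existence results are the circle actions on Hitchin spheres of Schultz \cite{Sc75} and Joseph \cite{Jo81}, and the involutions on exotic spheres of Stolz \cite{St88}. The closest recent work is that of Kuhn, Quigley and Wang \cite{KQW}. They ask which representations occur at the fixed points of a $C_p$-action on an exotic sphere, and when the action can be taken to be topologically linear. They also prove that almost all members of a periodic family of exotic spheres admit a nontrivial $C_p$-action. Their theorems concern odd primes $p$. We know of no earlier linear lower bound for $h(n)$.

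Our main result shows that $h(n)$ grows linearly.

\begin{thm*}[\emph{Theorem \ref{thm:main}}]
For $n\geq 57$,
$$\left\lfloor \frac{n-2}{6}\right\rfloor\ \leq\ h(n)\ \leq\ \frac{n+3}{2}.$$
The lower bound is attained by actions which are equivariantly homeomorphic to linear ones.
\end{thm*}

The new part is the lower bound; the upper bound follows from classical index theory and Smith theory. We do not determine the optimal constant. Note also that the lower bound concerns particular Hitchin spheres, and not all of them.

The theorem comes from a description of the possible tangent representations. Call $V$ \emph{large} if it contains five copies of a faithful representation of $G$, and if $r+\dim V^G\geq 9$. For large orientable representations, the next statement answers the analogues of the two questions of \cite{KQW} for the class of Hitchin spheres of dimension $8k+1$.

\begin{thm*}[\emph{Theorem \ref{thm:tangent}}]
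Let $V$ be a large orientable representation of $G$ of dimension $n\equiv1 \pmod 8$. The following are equivalent:
\begin{enumerate}
\item $V$ is spin,
\item $G$ acts on a Hitchin sphere with a fixed point whose tangent representation is $V$,
\item there is such an action which is moreover equivariantly homeomorphic to $S^V$.
\end{enumerate}
\end{thm*}

Two of the intermediate results may be useful elsewhere. The first is responsible for the number five. Let $M$ be the modulo $2$ Moore spectrum.

\begin{pro*}[\emph{Proposition \ref{pro:section}}]
The transfer $\Sigma^\infty\RP^4_+\to S^0$ has a section after smashing with $KO\wedge M$.
\end{pro*}

The second turns vector bundles into smooth structures. It involves a map $\epsilon:\Top/O\to BSO$ which induces $\alpha$ on $\pi_n$.

\begin{pro*}[\emph{Proposition \ref{pro:lift}}]
Let $X$ be the ninefold suspension of a finite complex, and suppose that the $2$-primary torsion of $H^*(X;\Z)$ is killed by $2$. Then every element of order $2$ in $\KOr(X)$ lifts along $\epsilon$.
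\end{pro*}

Several of the ideas have earlier sources. Building exotic actions by modifying the quotient of the free part goes back to Browder \cite{Br68} and Schultz \cite{Sc75}. The transfer of Kahn and Priddy \cite{KP72} is used to produce actions in \cite{KQW}. Proposition \ref{pro:section} is a form, on a finite skeleton, of the vanishing of the Tate construction on $KO\wedge M$, which comes from the work of Davis and Mahowald \cite{DM84}. Hitchin spheres were constructed from Moore spaces by Crowley, Schick and Steimle \cite{CSS18} in their study of the Gromoll filtration.

The first section constructs the section of the transfer. Since it is a map of spectra, it can be iterated, and each new factor $\Z/2$ costs a fixed number of dimensions.

In the second section, we dualize this statement. We obtain a real $K$-theory class on the orbit space of $S^V$, supported on free orbits, which pulls back to the generator of $\KOr(S^n)$.

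The third section converts this class into an invariant smooth structure on $S^V$. No equivariant surgery is involved, and therefore no gap hypothesis. This matters, because the usual gap hypothesis for all subgroups forces $n$ to be exponential in $r$.

The fourth section contains the restrictions coming from harmonic spinors.

In the last section, we describe the tangent representations, show that changing the smooth structure on free orbits cannot reach the upper bound, and prove the main theorem.

\tableofcontents

\section{The transfer in real $K$-theory modulo $2$}

The goal of this section is Corollary \ref{cor:class}, which expresses the generator of $\pi_nKO$ as a transfer from any power of $\RP^4$.

\subsection{Conventions for stunted projective spectra}

\begin{nota}
Let $L$ be the tautological line bundle on real projective space. For $a\leq b$, let $P_a^b$ be the Thom spectrum of $aL$ over $\RP^{b-a}$. We write $D$ for Spanier--Whitehead duality. If $N$ is a closed manifold, then $D(N_+)\simeq N^{-TN}$ by \cite{At61}.

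The Moore spectrum is $M=S^0\cup_2e^1$, with inclusion $i:S^0\to M$ and projection $q:M\to S^1$. We use the relations $2i=0$ and $2\cdot \id_M=i\circ\eta\circ q$.
\end{nota}

\begin{de}\label{de:transfer}
The \emph{transfer} $t:\Sigma^\infty\RP^4_+\to S^0$ is the dual of the composite
$$S^0\longrightarrow (S^4)^{-TS^4}\longrightarrow(\RP^4)^{-T\RP^4},$$
where the first map is the Pontryagin--Thom collapse and the second is induced by the double cover.
\end{de}

This is the usual transfer of the double cover, followed by $S^4_+\to S^0$. In particular, its restriction to a point of $\RP^4$ has degree $2$.

\begin{lemma}\label{lemma:cofibre}
There is a cofibre sequence
$$\Sigma^\infty\RP^4_+\stackrel{t}{\longrightarrow}S^0\stackrel{\iota}{\longrightarrow}DP_{-5}^0,$$
and $2\iota=0$.
\end{lemma}

\begin{proof}
Since $T\RP^4\oplus\R\cong5L$, the desuspension of $Dt$ is a composite
$$S^{-1}\longrightarrow\Sigma^{-5}S^4_+\longrightarrow P_{-5}^{-1},$$
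whose first map has degree $\pm1$ on the top cell. As $\pi_4S^0=0$, this property determines the first map up to sign. The top cell of $\RP^5$ is attached along the double cover, so the attaching map of the top cell of $P_{-5}^0$ has the same description. The fibre of $Dt$ is therefore $P_{-5}^0$, and we dualize. Finally, $2\iota=0$ because the degree $2$ map of $S^0$ factors through $t$.
\end{proof}

\subsection{A section of the transfer}

\begin{lemma}\label{lemma:groups}
We have $\pi_0(KO\wedge DP_{-5}^0)\cong\Z/4$ and $\pi_1(KO\wedge DP_{-5}^0)=0$.
\end{lemma}

\begin{proof}
The bundle $8L$ is spin. By the Thom isomorphism and Bott periodicity, the two groups are $\KOr{}^0(Y)$ and $\KOr{}^{-1}(Y)$, where $Y=\RP^8/\RP^2$.

By \cite[Theorem 7.4]{Ad62}, if $a\not\equiv-1\pmod 4$, then $\KOr{}^0(\RP^b/\RP^a)$ is cyclic of order $2^\varphi$, where $\varphi$ counts the integers $s$ with $a<s\leq b$ and $s\equiv0,1,2,4\pmod 8$. For $Y$ these integers are $4$ and $8$.

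For the second group, the possibly nonzero terms of the Atiyah--Hirzebruch spectral sequence are
$$H^3(Y;\pi_4KO),\qquad H^7(Y;\pi_8KO),\qquad H^8(Y;\pi_9KO).$$
The first two vanish, since $Y$ has no integral cohomology in odd degrees. The third is generated by $x^8$, where $x=w_1(L)$. It receives the differential $d_2$ from $H^6(Y;\pi_8KO)$, which is reduction modulo $2$ followed by $Sq^2$. The class $x^6$ is the reduction of an integral class and $Sq^2x^6=x^8$, so this term is killed.
\end{proof}

\begin{pro}\label{pro:section}
There is a map
$$s:KO\wedge M\longrightarrow KO\wedge M\wedge\RP^4_+$$
such that $(1\wedge t)\circ s$ is homotopic to the identity.
\end{pro}

\begin{proof}
Put $C=DP_{-5}^0$. The image of $\iota$ in $\pi_0(KO\wedge C)\cong\Z/4$ is killed by $2$, so it is of the form $2b$. Moreover $b\circ\eta=0$, by Lemma \ref{lemma:groups}. Hence, as maps $M\to KO\wedge C\wedge M$,
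$$(2b)\wedge\id_M=b\wedge(i\circ\eta\circ q)=(1\wedge i)\circ(b\circ\eta)\circ q=0.$$
The $KO$-linear extension of this map is $KO\wedge\iota\wedge M$, which is thus null. By Lemma \ref{lemma:cofibre}, the identity of $KO\wedge M$ lifts along $1\wedge t$.
\end{proof}

\subsection{Products of projective spaces}

\begin{nota}
Let $\widetilde B=(S^4)^r$ and $B=(\RP^4)^r$. Denote by $t_r:\Sigma^\infty B_+\to S^0$ the $r$-th smash power of $t$.
\end{nota}

Collapse maps are compatible with products, so $t_r$ is dual to the composite $S^0\to\widetilde B^{-T\widetilde B}\to B^{-TB}$.

\begin{corr}\label{cor:class}
There is a class $y\in KO_n(B)$ such that $2y=0$ and $(t_r)_*y$ is the generator of $\pi_nKO$.
\end{corr}

\begin{proof}
Define $s_1=s$ and $s_j=(s\wedge1)\circ s_{j-1}$. By induction,
$$s_r:KO\wedge M\longrightarrow KO\wedge M\wedge B_+$$
is a section of $1\wedge t_r$.

The generator of $\pi_nKO$ has order $2$, so it extends over $\Sigma^nM$, and then to a $KO$-linear map $\mu:\Sigma^nKO\wedge M\to KO$. Let $u\in\pi_0(KO\wedge M)$ be the image of $i$, and set
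$$y=(\mu\wedge1)\circ\Sigma^n(s_r\circ u).$$
Then $2y=0$ because $2u=0$, and $(t_r)_*y=\mu\circ\Sigma^nu$ is the generator.
\end{proof}

\section{Real $K$-theory classes supported on free orbits}

We now place $\widetilde B$ inside a representation, and translate Corollary \ref{cor:class} by duality. The result is Proposition \ref{pro:xi}.

\subsection{Large spin representations}

\begin{nota}
For a representation $V$ of $G$ and $g\in G$, let $w_V(g)$ be the codimension of the subspace fixed by $g$.
\end{nota}

\begin{de}\label{de:large}
A representation $V$ of $G$ is \emph{orientable} if $G$ acts through $SO(V)$, and \emph{spin} if this action lifts to a homomorphism $G\to Spin(V)$. It is \emph{large} if it contains five copies of a faithful representation and $r+\dim V^G\geq9$.
\end{de}

\begin{lemma}\label{lemma:spin}
A representation $V$ is spin if and only if $w_V(g)$ is divisible by $4$ for all $g\in G$.
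\end{lemma}

\begin{proof}
The element $g$ acts through $SO(V)$ exactly when $w=w_V(g)$ is even. Its lifts to $Spin(V)$ are then $\pm e_1\cdots e_w$, where $e_1,\dots,e_w$ is an orthonormal basis of its $(-1)$-eigenspace. Their square is $(-1)^{w/2}$. A central extension of $G$ by $\{\pm1\}$ splits if and only if all its elements have square $1$.
\end{proof}

\begin{ex}\label{ex:six}
Let $\sigma_1,\dots,\sigma_r$ be a basis of the character group of $G$, and consider
$$V=6(\sigma_1\oplus\cdots\oplus\sigma_r)\oplus2(\sigma_1\otimes\cdots\otimes\sigma_r)\oplus\R^m.$$
Suppose that $g$ acts nontrivially on exactly $a$ of the $\sigma_j$. Then $w_V(g)$ is $6a$ if $a$ is even, and $6a+2$ if $a$ is odd. Thus $V$ is spin. It has dimension $6r+2+m$, and it is large when $r\geq9$.
\end{ex}

\subsection{A tubular neighbourhood of free orbits}

Let $V$ be a large representation of dimension $n$. The characters occurring in a faithful representation generate the character group. We can therefore write
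$$V=5\sigma_1\oplus\cdots\oplus5\sigma_r\oplus W,$$
where $\sigma_1,\dots,\sigma_r$ is a basis of that group.

\begin{nota}\label{nota:E}
Identify $\widetilde B$ with the product of the unit spheres of the $5\sigma_j$, so that $\widetilde B/G=B$. Let
$$\widetilde E=(5\sigma_1\setminus0)\times\cdots\times(5\sigma_r\setminus0)\times W\ \cong\ \widetilde B\times\R^r\times W.$$
This is an open subset of $V$ on which $G$ acts freely. Let $E=\widetilde E/G$, and let
$$c:S^V\longrightarrow\widetilde E^+\longrightarrow E^+$$
be the collapse followed by the quotient map, where $(-)^+$ is one point compactification.
\end{nota}

For a representation $U$, write $\underline U$ for the vector bundle $\widetilde B\times_GU$ over $B$. Then $E$ is the total space of $\nu=\R^r\oplus\underline W$, and $TB\oplus\nu\cong\underline V$.

\begin{lemma}\label{lemma:E}
The space $E^+$ is the ninefold suspension of a finite complex. If $V$ is orientable, the torsion of $H^*(E^+;\Z)$ is killed by $2$.
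\end{lemma}

\begin{proof}
The space $E^+$ is the Thom space of $\nu$, and $\nu$ has a trivial summand of rank $r+\dim V^G\geq9$.

If $V$ is orientable, then so is the manifold $E$. Poincar\'e duality gives $\widetilde H^j(E^+;\Z)\cong H_{n-j}(B;\Z)$. By the K\"unneth formula, the integral homology of $B$ is a sum of copies of $\Z$ and $\Z/2$.
\end{proof}

\begin{pro}\label{pro:xi}
Suppose that $V$ is large and spin. Then there is a class $\xi\in\KOr(E^+)$ such that $2\xi=0$ and $c^*\xi$ is the generator of $\KOr(S^n)$.
\end{pro}

\begin{proof}
We have $\Sigma^\infty E^+=B^{\underline V-TB}$. The bundle $\underline V$ is spin, so the Thom isomorphism and duality give
$$\KOr{}^0(E^+)\cong KO^{-n}(B^{-TB})\cong KO_n(B).$$
The pullback of $\underline V$ to $\widetilde B$ is the trivial bundle with its trivial spin structure. Over $\widetilde B$, the Thom isomorphism is thus the suspension isomorphism. Moreover, $S^V\to\widetilde E^+$ is the Pontryagin--Thom collapse of $\widetilde B\subset V$.

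By naturality of the Thom isomorphism, $c^*$ is identified with the map induced on $KO^{-n}$ by $S^0\to\widetilde B^{-T\widetilde B}\to B^{-TB}$, that is, with
$$(t_r)_*:KO_n(B)\longrightarrow\pi_nKO.$$
Take for $\xi$ the class corresponding to the element $y$ of Corollary \ref{cor:class}.
\end{proof}

\section{From $K$-theory classes to invariant smooth structures}

In this section we construct the actions. This is done in Theorem \ref{thm:realization}.

\subsection{Recollections on smoothing theory}

Let $F$ be the monoid of stable self-equivalences of spheres, and $SF$ its identity component. There is a fibre sequence $\Top/O\to F/O\to F/\Top$ of infinite loop spaces, and the homotopy groups of $\Top/O$ are finite. We use three classical results.

\begin{pro}[\emph{\cite[Essay IV, Theorem 10.1]{KS77}}]\label{pro:KS}
Let $N$ be a smooth manifold without boundary, of dimension at least $5$, and let $A\subset N$ be closed. Concordance classes relative to $A$ of smooth structures on $N$ which agree with the given one near $A$ correspond bijectively to homotopy classes relative to $A$ of maps $N\to\Top/O$ which send a neighbourhood of $A$ to the base point.
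\end{pro}

The map attached to a smooth structure compares the two vector bundle structures on the stable tangent microbundle. It is therefore natural for pullback along local diffeomorphisms, and in particular along open inclusions and covering maps.

For $N=S^n$, one obtains the isomorphism between $\pi_n(\Top/O)$ and the group of homotopy $n$-spheres. The image of a homotopy sphere $\Sigma$ in $\pi_n(F/O)$ is, up to sign, the image of the class in $\pi_nSF=\pi_nS^0$ defined by any stable framing of $\Sigma$.

\begin{pro}[\emph{Sullivan; see \cite[Chapters 4, 5 and 7]{MM79} and \cite[Chapter V]{Ma77}}]\label{pro:sullivan}
\ 
\begin{enumerate}
\item There is a map $e:F/O\to BSO$ such that $SF\to F/O\to BSO$ induces on $\pi_n$ the same homomorphism as the unit $S^0\to KO$.
\item After localization at $2$, the map $e$ has a section $\gamma:BSO_{(2)}\to(F/O)_{(2)}$.
\item There is an equivalence
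$$(F/\Top)_{(2)}\simeq\prod_{j\geq1}K(\Z/2,4j-2)\times K(\Z_{(2)},4j).$$
\end{enumerate}
\end{pro}

\begin{pro}[\emph{\cite[Theorem 2]{AH61}}]\label{pro:AH}
Every real vector bundle over the ninefold suspension of a finite complex has total Stiefel--Whitney class $1$.
\end{pro}

\begin{nota}
Let $\epsilon:\Top/O\to BSO$ be the composite of $\Top/O\to F/O$ with $e$.
\end{nota}

The $\alpha$-invariant of a stably framed manifold is the image of its bordism class under the unit of $KO$. By the first point of Proposition \ref{pro:sullivan}, every homotopy $n$-sphere $\Sigma$ therefore satisfies
\begin{equation}\label{eqn:alpha}
\alpha(\Sigma)=\epsilon_*[\Sigma]\in\pi_nBSO=\Z/2.
\end{equation}

\subsection{Lifting classes of order two}

\begin{pro}\label{pro:lift}
Let $X$ be the ninefold suspension of a finite complex, and suppose that the $2$-primary torsion of $H^*(X;\Z)$ is killed by $2$. For every $\xi\in\KOr(X)=[X,BSO]$ with $2\xi=0$, there is a based map $f:X\to\Top/O$ such that $\epsilon_*f=\xi$.
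\end{pro}

\begin{proof}
Since $X$ is a double suspension, $[X,-]$ takes values in abelian groups, and every based map of targets induces a homomorphism. Since $X$ is finite, localizing one of our targets at $2$ amounts to localizing this group.

By the third point of Proposition \ref{pro:sullivan}, the composite
$$BSO_{(2)}\stackrel{\gamma}{\longrightarrow}(F/O)_{(2)}\longrightarrow(F/\Top)_{(2)}$$
is given by classes $k_j\in H^{4j-2}(BSO;\Z/2)$ and $\ell_j\in H^{4j}(BSO;\Z_{(2)})$. We claim that $\xi^*$ kills all of them.

By Proposition \ref{pro:AH}, the map $\xi^*$ is zero on reduced modulo $2$ cohomology. Hence $\xi^*k_j=0$, and $\xi^*\ell_j=2z$ for some $z\in H^{4j}(X;\Z_{(2)})$. The class $\xi^*\ell_j$ depends additively on $\xi$, so it is killed by $2$. Thus $z$ is a torsion class, and $2z=0$ by hypothesis. This proves the claim.

It follows that $\gamma\circ\xi$ comes from an element of $[X,\Top/O]_{(2)}$. The group $[X,\Top/O]$ is finite, so this element is represented by some $f$ whose order is a power of $2$. As $e\circ\gamma\simeq\id$, the classes $\epsilon_*f$ and $\xi$ agree after localization at $2$. Both are $2$-primary torsion, so they are equal.
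\end{proof}

\subsection{Changing the smooth structure of a representation sphere}

\begin{thm}\label{thm:realization}
Let $V$ be a large spin representation of $G$, of dimension $n\equiv1,2\pmod8$. There is a smooth structure on the topological manifold $S^V$ such that:
\begin{enumerate}
\item the linear action of $G$ is smooth for this structure,
\item the structure is the standard one outside a compact union of free orbits in $V$,
\item the resulting smooth manifold is a Hitchin sphere.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi$ be the class of Proposition \ref{pro:xi}. By Lemma \ref{lemma:E} and Proposition \ref{pro:lift}, there is a map $f:E^+\to\Top/O$ with $\epsilon_*f=\xi$. After a homotopy, $f$ is constant near the point at infinity. By Proposition \ref{pro:KS}, it defines a smooth structure on $E$ which is standard outside a compact set $K$.

Pull this structure back along the covering $\widetilde E\to E$. The group $G$ acts by deck transformations, hence by diffeomorphisms of the new structure. The new structure is standard outside the preimage $\widetilde K$ of $K$, which is compact and invariant. It therefore glues with the standard structure on $S^V\setminus\widetilde K$. We obtain a smooth $G$-manifold $\Sigma$ satisfying the first two points.

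By naturality, the map $S^V\to\Top/O$ classifying $\Sigma$ is the pullback of $f$ on $\widetilde E$, and is constant elsewhere. In other words, it is $f\circ c$. Formula \eqref{eqn:alpha} gives
$$\alpha(\Sigma)=\epsilon_*(f\circ c)=c^*\xi\neq0.$$
\end{proof}

\begin{rk}
The construction takes place in a compact subset of $V$. It can thus be carried out in any closed $G$-manifold $N$ having a fixed point with tangent representation $V$. This gives an action on $N\#\Sigma$ which is equivariantly homeomorphic to the given one.
\end{rk}

\section{Restrictions coming from harmonic spinors}

This section does not depend on the previous constructions. Its aim is to bound the rank of an arbitrary action on a Hitchin sphere, which is done in Proposition \ref{pro:upper}.

\subsection{Lifting the action to the spin structure}

\begin{nota}
Let $G$ act on an oriented homotopy $n$-sphere $\Sigma$, preserving the orientation, and choose an invariant metric. The spin structure of $\Sigma$ is unique, so each element of $G$ has two lifts to the principal $Spin(n)$-bundle. These lifts form a central extension
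$$1\longrightarrow\{\pm1\}\longrightarrow\widetilde G\longrightarrow G\longrightarrow1.$$
\end{nota}

\begin{lemma}\label{lemma:abelian}
Suppose that $\alpha(\Sigma)\neq0$. Then $\widetilde G$ is abelian. If $n\equiv1\pmod8$, the extension splits.
\end{lemma}

\begin{proof}
We use the analytic description of $\alpha$ in \cite[Chapter II, \S7]{LM89}. The even part $H$ of the kernel of the $Cl_n$-linear Dirac operator is a module over the even Clifford algebra $Cl_n^0$. This is a matrix algebra over a field $\mathbb K$, where $\mathbb K=\R$ if $n\equiv1$ and $\mathbb K=\C$ if $n\equiv2\pmod8$. If $\Delta$ denotes its simple module, then $\alpha(\Sigma)$ is the parity of the dimension of the $\mathbb K$-vector space $\mathrm{Hom}_{Cl_n^0}(\Delta,H)$.

The group $\widetilde G$ acts on $H$ by module automorphisms. Hence it acts $\mathbb K$-linearly on this vector space, and $-1$ acts as $-\id$. The dimension is odd, so the determinant is a homomorphism $\widetilde G\to\mathbb K^\times$ sending $-1$ to $-1$. Together with the projection, it embeds $\widetilde G$ in the abelian group $G\times\mathbb K^\times$. When $\mathbb K=\R$, it is a retraction onto $\{\pm1\}$.
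\end{proof}

\subsection{The dimensions of the fixed sets}

By Smith theory, the fixed set $\Sigma^H$ of a subgroup $H$ of $G$ is a closed submanifold with the modulo $2$ homology of a sphere. We give the empty set dimension $-1$.

\begin{nota}
Let $d(H)=\dim\Sigma^H$. For $g\in G$, let $w(g)=n-d(\langle g\rangle)$.
\end{nota}

The next lemma is essentially \cite[Proposition 8.46]{AB68}.

\begin{lemma}\label{lemma:square}
For $g\in G$, the integer $w(g)$ is even, and the lifts of $g$ to $\widetilde G$ have square $(-1)^{w(g)/2}$.
\end{lemma}

\begin{proof}
If $g$ has a fixed point, apply the computation in the proof of Lemma \ref{lemma:spin} to the tangent space at that point.

Otherwise $w(g)=n+1$, which is even by the Lefschetz formula. The quotient $\Sigma/g$ has the modulo $2$ cohomology ring of $\RP^n$. By the Wu formula, its second Stiefel--Whitney class vanishes if and only if $\binom{n+1}{2}$ is even, that is, if and only if $4$ divides $n+1$. On the other hand, $\Sigma/g$ is spin exactly when the lifts of $g$ have square $1$.
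\end{proof}

\begin{lemma}\label{lemma:borel}
There is a representation $U$ of $G$ of dimension $n+1$ such that $w_U(g)=w(g)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $U$ contain the trivial character with multiplicity $d(G)+1$, and each nontrivial character $\chi$ with multiplicity $d(\ker\chi)-d(G)$. Borel's formula \cite[Chapter XIII, Theorem 2.3]{Bo60}, applied to the action of $G/H$ on $\Sigma^H$, reads
$$d(H)-d(G)=\sum_{\chi\neq1,\ H\subset\ker\chi}\big(d(\ker\chi)-d(G)\big).$$
It says that $\dim U^H=d(H)+1$ for every subgroup $H$.
\end{proof}

\begin{pro}\label{pro:upper}
If $G$ acts effectively on a Hitchin $n$-sphere and preserves the orientation, then $r\leq(n+1)/2$.
\end{pro}

\begin{proof}
The action is effective, so $w(g)>0$ for $g\neq1$, and the representation $U$ of Lemma \ref{lemma:borel} is faithful. Diagonalizing it identifies $G$ with a subspace of $\F^{n+1}$, in such a way that $w(g)$ is the number of nonzero coordinates of $g$.

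By Lemma \ref{lemma:abelian}, squaring is a homomorphism on $\widetilde G$. By Lemma \ref{lemma:square}, the function $g\mapsto w(g)/2$ is then additive modulo $2$. Now
$$w(g+g')=w(g)+w(g')-2\,|g\cap g'|,$$
where $|g\cap g'|$ counts the coordinates at which $g$ and $g'$ are both nonzero. Hence $|g\cap g'|$ is always even. This means that $G$ is contained in its orthogonal complement for the standard bilinear form on $\F^{n+1}$, so $2r\leq n+1$.
\end{proof}

\section{Elementary abelian $2$-groups acting on Hitchin spheres}

We now put together Theorem \ref{thm:realization} and the restrictions of the previous section.

\subsection{Tangent representations}

\begin{thm}\label{thm:tangent}
Let $V$ be a large orientable representation of $G$ of dimension $n\equiv1\pmod8$. The following are equivalent:
\begin{enumerate}
\item $V$ is spin,
\item $G$ acts on a Hitchin sphere with a fixed point whose tangent representation is $V$,
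\item there is such an action which is moreover equivariantly homeomorphic to $S^V$.
\end{enumerate}
\end{thm}

\begin{proof}
The smooth structure of Theorem \ref{thm:realization} is standard near the origin of $V$, so $(1)$ implies $(3)$. Clearly $(3)$ implies $(2)$.

Assume $(2)$. Since $V$ is orientable, the action preserves the orientation. By Lemma \ref{lemma:abelian}, it lifts to an action of $G$ on the principal $Spin(n)$-bundle. The restriction of this lift to the fibre over the fixed point is a homomorphism $G\to Spin(V)$ lifting the tangent representation.
\end{proof}

\subsection{The limits of the construction}

The constant $1/6$ comes from Example \ref{ex:six}, and we do not know whether other spin representations do better. The following proposition shows that, in any case, changing the smooth structure on their free orbits cannot give a constant above $1/3$.

\begin{pro}\label{pro:limit}
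Let $V$ be a faithful spin representation of dimension $n$, not necessarily large. If $S^V$ has a smooth structure with the three properties of Theorem \ref{thm:realization}, then $r\leq n/3+2$.
\end{pro}

\begin{proof}
Let $\widetilde Y\subset V$ be the union of the free orbits, and let $Y=\widetilde Y/G$. The smooth structure descends to $Y$, where it is classified by a compactly supported map to $\Top/O$. Composing with $\epsilon$ gives a compactly supported $KO$-class on the spin manifold $Y$. Let $y\in KO_n(Y)$ be its Poincar\'e dual.

As in Proposition \ref{pro:xi}, the $\alpha$-invariant is the image of $y$ under the transfer of $\widetilde Y\to Y$, followed by the projection to a point. The $KO$-transfer of the trivial line bundle is the flat bundle $\rho$ attached to the regular representation. Hence $\alpha=\langle\rho,y\rangle$. If $\rho=2^r$ in $KO(Y)$, then $\alpha$ is divisible by $2$, and so vanishes. It suffices to show that this happens when $r>n/3+2$.

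Choose coordinates in which $G$ acts diagonally. Then $\widetilde Y$ is the complement of a union of coordinate subspaces. It retracts equivariantly by deformation onto the union of the faces of $[-1,1]^n$ whose centres lie in $\widetilde Y$. A point of $\widetilde Y$ has at least $r$ nonzero coordinates, so $Y$ has the homotopy type of a finite complex of dimension at most $n-r$.

Let $\sigma_1,\dots,\sigma_r$ be a basis of characters, let $\lambda_j=\sigma_j-1\in KO(Y)$, and let $I$ be the ideal generated by the $\lambda_j$. We have $\rho=\prod_j(2+\lambda_j)$ and $2\lambda_j=-\lambda_j^2$, so $\rho-2^r\in I^r$.

Let $\Phi^s$ be the ideal of classes vanishing on the $(s-1)$-skeleton. This filtration is multiplicative, $I\subset\Phi^1$, and the vanishing of $\pi_sKO$ for $s=3,5,6,7$ gives $\Phi^3=\Phi^4$ and $\Phi^5=\Phi^8$. Thus $I^3\subset\Phi^4$ and $I^4\subset\Phi^8$, so that
$$I^r\subset\Phi^{8\lfloor r/4\rfloor}\subset\Phi^{2r-6}.$$
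The last ideal is zero when $2r-6>n-r$.
\end{proof}

\subsection{The growth of the rank}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $n\geq57$ be congruent to $1$ or $2$ modulo $8$, and let $h(n)$ be the largest rank of an elementary abelian $2$-group acting smoothly and effectively on a Hitchin $n$-sphere. Then
$$\left\lfloor\frac{n-2}{6}\right\rfloor\ \leq\ h(n)\ \leq\ \frac{n+3}{2}.$$
The lower bound is attained by actions which are equivariantly homeomorphic to linear ones.
\end{thm}

\begin{proof}
Let $r=\lfloor(n-2)/6\rfloor$ and $m=n-6r-2$. Then $r\geq9$, so the representation $V$ of Example \ref{ex:six} is large and spin, of dimension $n$. It is faithful. Theorem \ref{thm:realization} gives an effective action of $(\Z/2)^r$ on a Hitchin $n$-sphere, equivariantly homeomorphic to $S^V$.

Conversely, in any effective action, the orientation preserving elements form a subgroup of index at most $2$. By Proposition \ref{pro:upper}, this subgroup has rank at most $(n+1)/2$, which gives the upper bound.
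\end{proof}

\end{document}
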